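# Sharp ranges of uniqueness and stability for the endemic solution of the periodic SIR model with pulse vaccination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the SIR model with pulse vaccination and an $\omega$-periodic infection rate. Let $e^{\rho}$ and $e^{-\kappa}$ be the Floquet multipliers of the infection-free solution in the $(S,I)$ plane, so that $R_0>1$ means $\rho>0$. The positive $\omega$-periodic solution is shown to be unique if $0<\rho\le4\coth(\kappa/4)$, and exponentially stable if $0<\rho\le2\coth(\kappa/2)$. Both bounds are optimal for every $\kappa$. The solution is globally stable if $0<\rho\le1$, and also if $\kappa\ge3$ and $0<\rho\le2\kappa/(\kappa+1)$. The last bound is asymptotically optimal as $\kappa\to\infty$. No restriction is placed on the shape or amplitude of the forcing.

**Key words:** Epidemic model; Pulse vaccination; Positive periodic solution; Uniqueness; Global stability; Lyapunov inequality.

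## 1. Introduction

Many infections are transmitted seasonally, and some are controlled by repeated vaccination campaigns [1]. When the campaigns fail to eliminate the disease, one wants to know whether it settles into a single cycle with the period of the forcing.

Jin, Haque and Liu [2] studied this question for the SIR model. They showed that the disease dies out for $R_0<1$ and persists for $R_0>1$, and they obtained a positive periodic solution by bifurcation as $R_0\to1^+$. On the basis of simulations they conjectured that this solution is unique and globally stable for $R_0>1$.

Later work concentrated on existence and on complicated dynamics. Katriel [3] proved existence for all $R_0>1$ without pulses, and Wang [4] gave existence results with pulses. Without pulses, global stability can fail: Smith [5] found subharmonics, and Barrientos, Rodríguez and Ruiz-Herrera [6] proved chaos. Carvalho and Rodrigues [7] treated a different pulsed model, with logistic growth of susceptibles. Sufficient conditions for uniqueness and stability were given by González-Ramírez et al. [8] for seasonal SIRS models without pulses. Closest in method are the criteria of Amine and Ortega [9] and Santana [10] for periodic predator–prey systems, which descend from Lyapunov's stability test for Hill's equation. We know of no earlier optimal criterion for the SIR model, with or without pulses.

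Here we determine exactly for which multipliers of the infection-free solution uniqueness and local stability are guaranteed. We also prove the conjecture of [2] on explicit ranges of $R_0$.

Section 2 introduces the model, and Section 3 gives a short existence proof with the degree count needed later. Uniqueness and local stability are proved in Section 4, and global stability in Section 5. Section 6 shows that the bounds of Section 4 are optimal. A discussion closes the paper.

## 2. The SIR model with pulse vaccination

The model of [2] is
$$
\begin{cases}
S'=bK-\beta(t)SI-bS,\quad I'=\beta(t)SI-\delta I,\quad R'=\gamma I-bR, & t\ne\tau_j,\\
S(\tau_j^+)=(1-p_j)S(\tau_j),\quad I(\tau_j^+)=I(\tau_j),\quad R(\tau_j^+)=R(\tau_j)+p_jS(\tau_j).
\end{cases}\tag{2.1}
$$
We assume the following.

1. The constants satisfy $b,K,\gamma>0$ and $\alpha\ge0$, and $\delta=b+\gamma+\alpha$.
2. The function $\beta$ is positive, continuous and $\omega$-periodic.
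3. We have $0\le p_j<1$, $p_{j+q}=p_j$ and $\tau_{j+q}=\tau_j+\omega$.

Solutions are left continuous, and derivatives are taken off the pulse times. Since $R$ solves a stable linear equation driven by $(S,I)$, we work with $(S,I)$ only. Nonnegative solutions are bounded, because $(S+I)'\le bK-b(S+I)$ and pulses only lower $S$.

Put $W(t,s)=e^{-b(t-s)}\prod_{s\le\tau_j<t}(1-p_j)$. The infection-free periodic solution is $S^*(t)=bK\int_{-\infty}^tW(t,s)\,ds$. Define
$$
R_0=\frac1{\omega\delta}\int_0^\omega\beta S^*dt,\qquad
\rho=\omega\delta(R_0-1),\qquad
\kappa=b\omega-\sum_{j=1}^q\ln(1-p_j).
$$
The multipliers of $(S^*,0)$ are $e^\rho$ and $e^{-\kappa}$. We assume $\rho>0$ throughout.

For any solution let $f=\beta SI$ and $D=S^*-S$. Then
$$
D'=-bD+f,\qquad D(\tau_j^+)=(1-p_j)D(\tau_j).\tag{2.2}
$$
For a positive $\omega$-periodic solution, $D(t)=\int_{-\infty}^tW(t,s)f(s)\,ds>0$. Integrating $(\ln I)'$ over a period gives
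$$
\int_0^\omega\beta D\,dt=\rho.\tag{2.3}
$$

## 3. Existence of the positive $\omega$-periodic solution

Let $\Pi$ be the period map in the coordinates $(S,\ln I)$.

**Lemma 3.1.** For large $n$, all fixed points of $\Pi$ lie inside $\mathcal B=[0,S^*(0)]\times[-n,n]$, and $\deg(\mathrm{id}-\Pi,\mathcal B,0)=1$. In particular, a positive $\omega$-periodic solution exists.

**Proof.** Write $(E_1,E_2)=\Pi(S_0,v_0)-(S_0,v_0)$. Clearly $E_1>0$ for $S_0=0$. By (2.2), $E_1<0$ for $S_0\ge S^*(0)$. Set
$$\lambda=(1-e^{-\kappa})^{-1}\int_0^\omega\beta(t)W(t,0)\,dt .$$

As $v_0\to-\infty$, we have $S(t)\to S^*(t)-W(t,0)D(0)$ on $[0,\omega]$. Hence $E_2+\lambda E_1\to\rho>0$.

As $v_0\to+\infty$, the bound $I\ge e^{v_0-\delta\omega}$ gives $S(\omega)\to0$ and $\int_0^\omega\beta S\to0$. Hence $E_2+\lambda E_1\to-\delta\omega-\lambda S_0<0$.

Both limits are uniform in $S_0\in[0,S^*(0)]$. So the field $-(E_1,E_2+\lambda E_1)$ points outward on $\partial\mathcal B$ and has degree 1. A shear does not change the degree. ∎

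## 4. Uniqueness and local stability

Let $(S_1,I_1)$ and $(S_2,I_2)$ be positive $\omega$-periodic solutions, possibly equal. A bar denotes their arithmetic mean; for example, $\bar f=(f_1+f_2)/2$. Define the positive periodic functions
$$
a=\beta\bar D,\qquad k=\bar f/\bar D,\qquad \eta=\bar D/\bar S .
$$

**Lemma 4.1.** The function $\eta$ is continuous, and
$$
\int_0^\omega a=\rho,\qquad\int_0^\omega k=\kappa,\qquad\eta'\le k\eta(1+\eta).\tag{4.1}
$$
If the solutions differ, then $y=\ln(I_1/I_2)$ and $z=(S_1-S_2)/\bar D$ form a nontrivial continuous periodic solution of
$$
y'=az,\qquad z'=-k\big[(1+\eta)z+\vartheta(t)y\big],\tag{4.2}
$$
where $0<\vartheta\le1$. If they coincide, a periodic linear change of variables turns the variational equation into (4.2) with $\vartheta=1$.

**Proof.** A pulse multiplies $\bar D$, $\bar S$ and $S_1-S_2$ by the same factor, so $\eta$ and $z$ are continuous. The first integral is (2.3). The second follows by integrating $(\ln\bar D)'=k-b$ and counting the jumps. Moreover $\eta'/\eta=k+k\eta-bK/\bar S$, which completes (4.1).

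Direct differentiation gives $y'=az$ and $z'=-kz-(f_1-f_2)/\bar D$. Let $T(s)=2\tanh(s/2)$ and $\xi=\ln(S_1/S_2)$. Then $f_1-f_2=\bar f\,T(y+\xi)$ and $T(\xi)=\eta z$. Hence (4.2) holds with $\vartheta=\int_0^1T'(\xi+sy)\,ds\in(0,1]$.

For a variation $(\Delta S,\Delta I)$ take $y=\Delta I/I$ and $z=\Delta S/D$. Then $\Delta f=f(y+\eta z)$, and the same computation applies. ∎

Consider a nontrivial solution of (4.2). At a zero of $z$ we have $y\ne0$, and the one-sided derivatives of $z$ have the sign of $-y$. Thus the zeros of $z$ are isolated, and $y$ has opposite signs at consecutive zeros.

We call the interval $[t_0,t_2]$ between consecutive zeros of $z$ a *swing*, and put
$$
M=|y(t_0)|,\quad m=|y(t_2)|,\quad\varepsilon=\frac{M-m}{M+m},\quad A=\int_{t_0}^{t_2}a,\quad J=\int_{t_0}^{t_2}k .
$$
The next lemma is the key estimate. It begins as Lyapunov's classical argument does, and then uses the bound on $\eta'$ to control the damping.

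**Lemma 4.2.** Every swing satisfies
$$
A>\frac1{1-e^{-J}},\qquad (1+\varepsilon|\varepsilon|)A+2\varepsilon>2\coth\frac J2 .\tag{4.3}
$$
In particular, $A>2\coth(J/2)$ if $m\ge M$.

**Proof.** By symmetry we may assume $u=-z>0$ inside the swing, so that $y$ decreases from $M$ to $-m$. Let $u$ attain its maximum $U$ at $t_1$, and put $r=U/M$ and $s=U/m$. Then $\varepsilon=(s-r)/(s+r)$. Since $M+m=\int au<AU$,
$$
A>\frac1r+\frac1s=\frac4{(r+s)(1-\varepsilon^2)}.\tag{4.4}
$$

Use the time $\sigma=\int_{t_1}^tk\in[-\kappa_1,\kappa_2]$, where $\kappa_1+\kappa_2=J$, and denote $d/d\sigma$ by a dot. By (4.2),
$$-m\le\dot u+(1+\eta)u\le M .$$
Let $\eta_1=\eta(t_1)$, and let
$$\zeta(\sigma)=\frac{\eta_1e^\sigma}{1+\eta_1-\eta_1e^\sigma}$$
be the solution of $\dot\zeta=\zeta(1+\zeta)$ with $\zeta(0)=\eta_1$. By (4.1), $\eta\ge\zeta$ for $\sigma\le0$, and $\eta\le\zeta$ for $\sigma\ge0$ as long as $\zeta$ exists. Therefore
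$$\frac{d}{d\sigma}(\zeta u)\le M\zeta\quad(\sigma\le0),\qquad\frac{d}{d\sigma}(\zeta u)\ge-m\zeta\quad(\sigma\ge0).$$
Integrating on each side of $\sigma=0$ gives
$$
1-e^{-\kappa_1}\ge X:=\frac{e^{\eta_1r}-1}{\eta_1},\qquad
e^{\kappa_2}-1\ge Y:=\frac{1-e^{-\eta_1s}}{\eta_1}.\tag{4.5}
$$
If $\zeta$ blows up at or before $\kappa_2$, then $e^{\kappa_2}-1\ge1/\eta_1$, so the second inequality still holds.

We have $X\ge r$ and $Y\le s$. Thus $r\le1-e^{-J}$, and (4.4) gives the first claim. Also $e^J\ge(1+Y)/(1-X)$, whence
$$
\coth\frac J2\le\frac{2+Y-X}{X+Y}\le\frac2{X+Y}+\varepsilon .
$$
In view of (4.4), it remains to prove
$$
X+Y\ge(r+s)\frac{1-\varepsilon^2}{1+\varepsilon|\varepsilon|}.\tag{4.6}
$$

If $\varepsilon\le0$, then $r\ge s$, and $X+Y\ge r+s+\eta_1(r^2-s^2)/2\ge r+s$. This is (4.6).

Let $\varepsilon>0$. From $\sinh v\ge v$ for $v\ge0$ we get $X^2\ge r^2(1+\eta_1X)$ and $Y^2\ge s^2(1-\eta_1Y)$. Hence
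$$
X+Y\ge\frac{\eta_1(r^2-s^2)}2+\sqrt{r^2+\Big(\frac{\eta_1r^2}2\Big)^2}+\sqrt{s^2+\Big(\frac{\eta_1s^2}2\Big)^2}.
$$
Bound each root by $\sqrt{v^2+w^2}\ge v\cos\phi+w\sin\phi$, with
$$\cos\phi=\frac{2rs}{r^2+s^2}=\frac{1-\varepsilon^2}{1+\varepsilon^2},\qquad\sin\phi=\frac{s^2-r^2}{r^2+s^2}.$$
The terms in $\eta_1$ cancel, leaving $X+Y\ge(r+s)\cos\phi$. This is again (4.6). ∎

**Theorem 4.1.** If $0<\rho\le4\coth(\kappa/4)$, then (2.1) has exactly one positive $\omega$-periodic solution.

**Proof.** Existence is Lemma 3.1. Suppose there are two solutions, and take $(y,z)$ from Lemma 4.1. Since $\int_0^\omega az=0$, the function $z$ vanishes at some $t_0$. The interval $[t_0,t_0+\omega]$ then splits into an even number of swings, with $\sum A_i=\rho$ and $\sum J_i=\kappa$. We show that $\rho>4\coth(\kappa/4)$.

*Two swings.* Their parameters are $\varepsilon$ and $-\varepsilon$, where we may take $\varepsilon\ge0$ for the first. Put $C_i=\coth(J_i/2)$, $B_1=C_1-\varepsilon>0$ and $B_2=C_2+\varepsilon$. By (4.3),
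$$
\frac\rho2>\frac{B_1}{1+\varepsilon^2}+\frac{B_2}{1-\varepsilon^2}.
$$
If $B_1\le B_2$, the right side is at least $B_1+B_2=C_1+C_2\ge2\sqrt{C_1C_2}$.

If $B_1>B_2$, it is at least $2\sqrt{B_1B_2}$. In this case $C_1-C_2>2\varepsilon$, so
$$B_1B_2=C_1C_2+\varepsilon(C_1-C_2-\varepsilon)\ge C_1C_2 .$$

Since $\ln\coth$ is convex, both cases give $\rho>4\sqrt{C_1C_2}\ge4\coth(\kappa/4)$.

*At least four swings.* Since $|y|$ returns to its initial value, some swing has $m\ge M$. Label it 1, so that $A_1>2\coth(J_1/2)$. Take two other swings and let $v=(J_2+J_3)/2$. By the first inequality of (4.3) and convexity,
$$
A_2+A_3>\frac2{1-e^{-v}}=2+\frac2{e^v-1}\ge2+\frac4{e^{2v}-1}=2\coth v .
$$
As $\coth$ is convex and decreasing, $\rho>2\coth(J_1/2)+2\coth v\ge4\coth(\kappa/4)$. ∎

**Theorem 4.2.** If $0<\rho\le2\coth(\kappa/2)$, the positive $\omega$-periodic solution is unique and locally exponentially stable.

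**Proof.** Uniqueness follows from Theorem 4.1. The product of the multipliers of (4.2) is $\exp(-\int_0^\omega k(1+\eta))<1$. So it suffices to exclude a real multiplier $\mu$ with $|\mu|\ge1$. Suppose that $(y,z)(t+\omega)=\mu\,(y,z)(t)$ for a nontrivial solution.

If $z$ has no zero, we may take $z>0$, and then $\mu\ge1$. Since $y$ is strictly increasing, $(\mu-1)y(t)>0$ for all $t$. Hence $y>0$ and $z'<0$, which contradicts $z(t+\omega)\ge z(t)$.

Thus $z(t_0)=z(t_0+\omega)=0$ for some $t_0$, and $|y(t_0+\omega)|\ge|y(t_0)|$. Some swing in $[t_0,t_0+\omega]$ has $m\ge M$. Lemma 4.2 gives
$$\rho\ge A>2\coth(J/2)\ge2\coth(\kappa/2),$$
a contradiction. ∎

## 5. Global stability of the positive periodic solution

In this section $\rho\le2$. By Theorem 4.2 there is a unique positive periodic solution $(\hat S,\hat I)$, and it is locally stable. We call it *globally stable* if it also attracts every solution with $S(0)\ge0$ and $I(0)>0$. Let $\hat D,a,k,\eta$ be the functions associated with it.

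Take any such solution $(S,I)$. Then $D>0$ for large $t$. Indeed, positivity of $D$ is preserved by (2.2), while $D\le0$ for all $t$ would make $I$ unbounded, since $\rho>0$. Put
$$
x=I/\hat I,\qquad y=\ln x,\qquad d=D/\hat D,\qquad z=1-d .
$$
These functions are continuous, and $x$ and $z$ are bounded. Since $S/\hat S=1+\eta z$, we obtain
$$
y'=az,\qquad z'=k(1-x-z)-hz,\qquad h:=k\eta x\ge0 .\tag{5.1}
$$

**Lemma 5.1.** If $\int^\infty z^2dt<\infty$, then $z\to0$ and $x\to1$.

**Proof.** Since $z'$ is bounded, $z\to0$, and so $x'=axz\to0$. Integrating the second equation of (5.1) over $[t,t+\omega]$ gives $\kappa(1-x(t))\to0$. ∎

We need the positive periodic weight
$$
c(t)=\int_t^\infty a(s)\exp\Big(-\int_t^sk\Big)ds,\qquad c'=kc-a .
$$
Let $c_0=\min c$ and $\ell=c-c_0$. Integration over a period gives $\int_0^\omega kc=\rho$. Also $c'>-a$, and $c$ attains its minimum in every period. Therefore
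$$
c_0\le\rho/\kappa,\qquad0\le\ell\le\max\ell<\rho .\tag{5.2}
$$

The first result adds a periodic correction to the Volterra function, which is standard for autonomous epidemic models [11].

**Theorem 5.1.** If $0<\rho\le1$, then $(\hat S,\hat I)$ is globally stable.

**Proof.** Let $\Phi(v)=v-1-\ln v$, $w=x/d-1$ and $N=xz^2/d$. Define
$$
H=\Phi(x),\qquad F=H+c_0\Phi(d)+\ell zw .
$$
By (5.1), $d'=kdw+hz$. Omitting for the moment the terms containing $h$, we have
$$
H'=a(zw-N),\qquad\Phi(d)'=-kzw,\qquad(zw)'=aN-kw^2-kzw .
$$
Together with $\ell'=k(c_0+\ell)-a$, and with the $h$ terms restored, this gives
$$
F'=-(1-\ell)aN-\ell kw^2+hz\,\partial_dF .
$$

Since $zw=x/d+d-x-1$, the function $F$ is convex in $d$, and it equals $H$ at $d=1$. Hence $z\,\partial_dF\le H-F$. So where $F\ge H$ we have $F'\le-(1-\ell)aN$. Where $F<H$ we must have $zw<0$, and then $H'\le-aN$.

Consequently the absolutely continuous function $L=\max(F,H)\ge0$ satisfies
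$$
L'\le-(1-\max\ell)\,aN\quad\text{almost everywhere},
$$
and $\max\ell<1$ by (5.2). Thus $H$ is bounded, so $x$ is bounded away from zero, and $\int^\infty aN<\infty$. Since $d$ is bounded above and $\inf a>0$, we get $\int^\infty z^2<\infty$. Lemma 5.1 finishes the proof. ∎

For large $\kappa$ the range almost doubles. We compare successive oscillations in the manner of Wright [12]. The inequality that closes the argument is the one behind the stability bound 2 for the Ricker map [13].

**Theorem 5.2.** If $\kappa\ge3$ and $0<\rho\le2\kappa/(\kappa+1)$, then $(\hat S,\hat I)$ is globally stable.

**Proof.** Put $\rho_1=2\kappa/(\kappa+1)$. Then $3/2\le\rho_1<2$, and $c_0\le2-\rho_1$ by (5.2). We may assume that $(y,z)$ never equals $(0,0)$.

*Case 1: $y$ eventually has one sign.* If $y\ge0$, then $z'\le-(k+h)z$, so $z$ cannot pass from nonpositive to positive values. Thus $y$ is eventually monotone, and it is bounded.

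If $y\le0$, then $z$ cannot pass from nonnegative to negative values. Nor can $z$ remain negative. In that event $x$ would decrease, and eventually $z'\ge k(1-x)\ge\text{const}>0$. So $y$ is again eventually monotone and bounded.

In both cases $\int^\infty a|z|<\infty$, and Lemma 5.1 applies.

*Case 2: $y$ changes sign at arbitrarily large times.* Let
$$M=\limsup y<\infty,\qquad m=-\liminf y\le\infty,\qquad \nu=e^M-1,\qquad \mu=1-e^{-m}.$$
By (5.1), $\limsup z\le\mu$ and $\liminf z\ge-\nu$. The function $V=y+cz$ satisfies
$$
V'=kc(1-x)-hcz .
$$

Consider a maximal interval on which $y>0$, starting at $t_2$. Then $y(t_2)=0$ and $z(t_2)>0$. On this interval $\max(y,V)$ is nonincreasing: it equals $V$ where $z>0$, and $y$ where $z\le0$. Hence $y\le V(t_2)$ there.

Choose $t_0\in(t_2-\omega,t_2]$ with $c(t_0)=c_0$. Let $t_1$ be the least point of $[t_0,t_2]$ such that $z>0$ on $(t_1,t_2]$, and write $y(t_1)=-\xi\le0$. Either $t_1=t_0$ or $z(t_1)=0$. Hence, as $t_2\to\infty$,
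$$V(t_1)\le-\xi+c_0\mu+o(1).$$
On $[t_1,t_2]$ we have $V'\le kc(1-e^{-\xi})$, and $\int_{t_1}^{t_2}kc\le\rho_1$. With $s=1-e^{-\xi}$, it follows that
$$
M\le\max_{0\le s\le\mu}\big[\ln(1-s)+\rho_1s\big]+(2-\rho_1)\mu .\tag{5.3}
$$
Apply the same argument to $\min(y,V)$ on the intervals where $y<0$. Since $\rho_1\ge1$, it gives
$$
m\le\max_{0\le\xi\le M}\big[\rho_1(e^\xi-1)-\xi\big]+(2-\rho_1)\nu=2\nu-\ln(1+\nu).\tag{5.4}
$$

Suppose $\mu>0$. We use the inequality
$$2s<\ln(1+s)-\ln(1-s),\qquad 0<s<1,$$
together with $2-\rho_1\le1/2\le1/(1+\mu)$. If the maximum in (5.3) is attained at $s>0$, then
$$M<\ln(1+s)+(2-\rho_1)(\mu-s)\le\ln(1+\mu).$$
If it is attained at $s=0$, then $M\le\mu/2<\ln(1+\mu)$. Thus $\nu<\mu\le1$.

Now (5.4) gives $m\le-\ln(1-\nu)$, that is, $\mu\le\nu$. This contradiction shows that $\mu=0$. Then $M=0$ by (5.3), and so $y,z\to0$. ∎

## 6. Optimality of the bounds

The bounds of Section 4 are approached when the infectious period is short. A related reduction to a planar map, for slowly forced epidemics, was obtained by asymptotic matching in [14].

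Fix $b$, $K$, $\alpha$ and the pulses. Let $\beta_0$ be positive, continuous and $\omega$-periodic, with $\int_0^\omega\beta_0S^*=\omega$. Assume:

**(H)** The periodic function $P(t)=\int_0^t(\beta_0S^*-1)$ attains its maximum at exactly one point $t_*$ modulo $\omega$.

Two standard situations satisfy (H), and each of them can realize any $\kappa>0$.

* **Constant $\beta_0$ and one pulse per period, with $p>0$.** Here $S^*$ increases between pulses. So $P$ is strictly convex there, and it is maximal only at the pulse.
* **No vaccination and $K\beta_0=1+\epsilon\cos(2\pi t/\omega)$, with $0<\epsilon<1$.** Here $P$ is a sine function.

**Lemma 6.1.** Assume (H), fix $\rho>0$, and take $\beta=(\delta+\rho/\omega)\beta_0$, so that the exponents are $\rho$ and $\kappa$. Put $\theta=e^{-\kappa}$. As $\gamma\to\infty$, the trace and determinant of the monodromy matrix tend to $1+\theta-\rho(1-\theta)$ and $\theta$, uniformly over all positive $\omega$-periodic solutions.

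**Proof.** Over a period, the positive variation of $\ln\hat D$ is at most $\int_0^\omega k=\kappa$. So $\sup\hat D\le e^\kappa\inf\hat D$. By (2.3), $\delta\hat D$ is therefore bounded above and away from zero. Hence $a=O(1)$, $\eta=O(1/\delta)$ and $\hat S=S^*+O(1/\delta)$.

Next,
$$(\ln\hat I)'=\beta S^*-\delta-a=\delta P'+O(1).$$
Thus $k=\beta\hat S\hat I/\hat D$ equals $e^{\delta P(t)+O(1)}$ times a constant. Since $\int_0^\omega k=\kappa$, (H) shows that the integral of $k$ outside any neighbourhood of $t_*$ tends to zero.

Split the period into $[t_*-\epsilon,t_*+\epsilon]$ and its complement. The coefficients of (4.2) are bounded in $L^1$. By Gronwall's inequality, the two propagators are therefore within $O(\epsilon)+o(1)$ of
$$
(y,z)\mapsto\big(y,\ \theta z-(1-\theta)y\big)\qquad\text{and}\qquad(y,z)\mapsto(y+\rho z,\ z),
$$
respectively. Their product has the stated trace and determinant. Let $\gamma\to\infty$ and then $\epsilon\to0$. ∎

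**Theorem 6.1.** Let $\kappa>0$.

(i) For every $\rho>2\coth(\kappa/2)$ there is a model (2.1) with exponents $\rho,\kappa$ in which every positive $\omega$-periodic solution is unstable.

(ii) For every $\rho>4\coth(\kappa/4)$ there is a model (2.1) with exponents $\rho,\kappa$ that has at least two positive $\omega$-periodic solutions. One can take $\beta$ sinusoidal with least period $\omega$, and two equal pulses per period.

**Proof.** (i) Take either example above. By Lemma 6.1, the value at $-1$ of the characteristic polynomial tends to $2(1+\theta)-\rho(1-\theta)$. This is negative, because $\coth(\kappa/2)=(1+\theta)/(1-\theta)$. The determinant lies in $(0,1)$. Hence, for large $\gamma$, the multipliers satisfy $\mu_1<-1<\mu_2<0$.

(ii) Apply (i) to the first example, with period $\omega/2$ and exponents $\rho/2$ and $\kappa/2$. Regarded as $\omega$-periodic, this model has exponents $\rho$ and $\kappa$. Its $\omega/2$-periodic solution is a fixed point of $\Pi$ at which
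$$\det(\mathrm{id}-D\Pi)=(1-\mu_1^2)(1-\mu_2^2)<0 .$$

Multiply the constant $\beta$ by $1+\epsilon\cos(2\pi t/\omega)$. This does not change $\kappa$. It does not change $\rho$ either, since $S^*$ has period $\omega/2$. For small $\epsilon>0$ the implicit function theorem continues the fixed point, and its index remains $-1$. The total degree is 1 by Lemma 3.1, so there is another fixed point. ∎

## 7. Discussion

The bifurcation theorem of [2] gave existence in an unspecified neighbourhood of $R_0=1$. The results above give the following, for $\rho=\omega(b+\gamma+\alpha)(R_0-1)>0$.

| Property of the positive periodic solution | Holds for all models if | Optimality |
|---|---|---|
| Uniqueness | $\rho\le4\coth(\kappa/4)$ | Exact for every $\kappa$ |
| Local exponential stability | $\rho\le2\coth(\kappa/2)$ | Exact for every $\kappa$ |
| Global stability | $\rho\le1$, or $\kappa\ge3$ and $\rho\le2\kappa/(\kappa+1)$ | Asymptotically exact as $\kappa\to\infty$ |

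The conjecture of [2] is therefore true for $1<R_0\le1+1/(\omega\delta)$, whatever the seasonality and the vaccination schedule. This range includes the simulation in [2] with $\omega=40$, $\delta=0.302$ and reported value $R_0=1.00702$. For general $R_0>1$, both the uniqueness and the stability parts of the conjecture are false. Stability can fail even for a constant infection rate with one pulse per period.

The first two ranges can extend far beyond $R_0=1$. Without vaccination $\kappa=b\omega$, and $\coth v>1/v$. So uniqueness holds when $b\delta\omega^2(R_0-1)\le16$, and local stability when $b\delta\omega^2(R_0-1)\le4$. For example, take a yearly period, with $b=0.02$ and $\delta=26$ per year. For every seasonal profile, the annual endemic cycle is then unique for $1<R_0\le31$ and stable for $1<R_0\le8.6$.

We have not determined the exact range of global stability at finite $\kappa$. Its upper end lies between the bounds of Section 5 and $2\coth(\kappa/2)$, so it tends to 2 as $\kappa\to\infty$. Whether $\rho\le2$ implies global stability for every $\kappa$ remains open.

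## References

[1] B. Shulgin, L. Stone, Z. Agur, Pulse vaccination strategy in the SIR epidemic model, Bull. Math. Biol. 60 (1998), 1123–1148.

[2] Z. Jin, M. Haque, Q. Liu, Pulse vaccination in the periodic infection rate SIR epidemic model, arXiv:nlin/0606027 (2006).

[3] G. Katriel, Existence of periodic solutions for the periodically forced SIR model, Neliniini Kolyvannya 16 (2013), 359–366.

[4] L. Wang, Existence of periodic solutions of seasonally forced SIR models with impulse vaccination, Taiwanese J. Math. 19 (2015), 1713–1729.

[5] H. L. Smith, Subharmonic bifurcation in an S-I-R epidemic model, J. Math. Biol. 17 (1983), 163–177.

[6] P. G. Barrientos, J. Á. Rodríguez, A. Ruiz-Herrera, Chaotic dynamics in the seasonally forced SIR epidemic model, J. Math. Biol. 75 (2017), 1655–1668.

[7] J. P. S. M. de Carvalho, A. A. Rodrigues, Pulse vaccination in a SIR model: global dynamics, bifurcations and seasonality, arXiv:2312.02306 (2023).

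[8] L. R. González-Ramírez, O. Osuna, R. Santaella-Forero, Periodic orbits for seasonal SIRS models with non-linear incidence rates, Electron. J. Differential Equations 2015, No. 300, 1–10.

[9] Z. Amine, R. Ortega, A periodic prey-predator system, J. Math. Anal. Appl. 185 (1994), 477–489.

[10] P. Santana, New stability criteria for periodic planar Lotka-Volterra systems, arXiv:2501.07560 (2025).

[11] A. Korobeinikov, G. C. Wake, Lyapunov functions and global stability for SIR, SIRS, and SIS epidemiological models, Appl. Math. Lett. 15 (2002), 955–960.

[12] E. M. Wright, A non-linear difference-differential equation, J. Reine Angew. Math. 194 (1955), 66–87.

[13] M. E. Fisher, B. S. Goh, T. L. Vincent, Some stability conditions for discrete-time single species models, Bull. Math. Biol. 41 (1979), 861–875.

[14] C. Gai, T. Kolokolnikov, J. Schrader, V. Sharma, Recurrent and chaotic outbreaks in SIR model, European J. Appl. Math. (2024), doi:10.1017/S0956792523000360.
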